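\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{An Entry Fee Separates BIC from DIC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{whitmeyer2026} proves that a finite utility domain always admits payoff-equivalent dominant-strategy replacements for Bayesian mechanisms exactly when its incentive rank is at most one. I give a short, self-contained proof. At any higher rank, a VCG mechanism with an entry fee has no such replacement.
\end{abstract}

\section{Introduction}

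When can a Bayesian incentive-compatible (BIC) mechanism be exchanged for a dominant-strategy incentive-compatible (DIC) one at no cost to any type and with no change in surplus? \citet{whitmeyer2026} fixes the utility \(u(t,x)\) that each type \(t\) derives from each prize \(x\), and shows that the exchange is possible in every environment if and only if \(u(t,x)=M(t)f(x)+m(t)+g(x)\). His proof of necessity computes a numerical three-type counterexample, transports it to the given domain, and brings in the remaining types by a compactness argument.

I replace these steps with one observation about bilateral trade. A buyer may purchase one of two goods from a seller. Her values and his costs are each \((0,0)\), \((2,1)\), or \((3,0)\), and his costs have probabilities \(\frac14,\frac14,\frac12\). Under the Vickrey--Clarke--Groves (VCG) mechanism, both nonzero buyer types expect to gain \(1\). Charging them an entry fee of \(1\) therefore preserves BIC and efficiency, and leaves every buyer type with nothing. No efficient DIC mechanism can do this. Type \((3,0)\) does at least as well as type \((0,0)\) against every seller. Against the zero-cost seller she does strictly better, because type \((2,1)\) must get the first good and she can imitate that type.

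VCG is truthful however many types there are, so this argument runs directly on the whole type space once coordinates are suitably chosen. For sufficiency, Whitmeyer reduces to a theorem of \citet{gershkov2013}. I carry out their argument on the original types, which dispenses with both the reduction and the citation.

\section{Environment and universal robustifiability}

The model and terminology are Whitmeyer's. A \textit{utility domain} \((T,X,u)\) has finitely many types \(T\), finitely many prizes \(X\), and a utility \(u\colon T\times X\to\mathbf R\), extended linearly to signed measures on \(X\). An \textit{environment} specifies finite sets \(I\) of agents and \(\mathcal A\) of alternatives, along with the lottery \(\lambda_i(a)\in\Delta(X)\) that agent \(i\) receives under alternative \(a\). Expectations refer to a full-support product prior \(\pi=\prod_i\pi_i\) on \(T^I\).

A \textit{mechanism} \((q,p)\) maps a report profile \(t\in T^I\) to a lottery \(q(t)\in\Delta(\mathcal A)\) and payments \(p_i(t)\). If agent \(i\) has true type \(\tau\), her payoff at that profile is
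\[
v_i(\tau;t)\coloneqq\sum_{a\in\mathcal A}q^a(t)\,u(\tau,\lambda_i(a))-p_i(t).
\]
The mechanism is DIC if the report \(t_i=\tau\) maximizes \(v_i(\tau;t_i,t_{-i})\) for all \(i\), \(\tau\), and \(t_{-i}\). It is BIC if that report maximizes the expectation over \(t_{-i}\) for all \(i\) and \(\tau\); the maximum is then \(\tau\)'s \textit{interim utility}. Mechanisms are \textit{payoff-equivalent} when they agree on all interim utilities and on the expected gross surplus
\[
W(q)\coloneqq\E\Big[\sum_{i\in I}\sum_{a\in\mathcal A}q^a(t)\,u(t_i,\lambda_i(a))\Big].
\]

\begin{definition}
Call \((T,X,u)\) \textit{universally robustifiable} if, whatever the environment and the full-support product prior, each BIC mechanism is payoff-equivalent to some DIC mechanism.
\end{definition}

\section{Incentive rank}

Given baselines \(t_0\in T\) and \(x_0\in X\), form the \(T\times X\) matrix
\[
D(t,x)\coloneqq u(t,x)-u(t,x_0)-u(t_0,x)+u(t_0,x_0).
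\]
Its rank is the \textit{incentive rank} \(r(u)\). A \textit{utility triangle} is any list \((t_0,t_1,t_2;x_0,x_1,x_2)\) of types and prizes, and its determinant is \(\det(D(t_j,x_k))_{j,k=1,2}\), computed with baselines \(t_0,x_0\).

\begin{lemma}\label{lem:rank}
All baselines give the same \(r(u)\). The inequality \(r(u)\leq1\) holds if and only if all utility triangles have determinant zero, and also if and only if
\begin{equation}\label{eq:factor}
u(t,x)=M(t)f(x)+m(t)+g(x)\quad\text{on }T\times X
\end{equation}
for some real-valued functions \(M,m,f,g\).
\end{lemma}

\begin{proof}
Let \(S\subseteq\mathbf R^T\) be spanned by the constant function \(1\) and the differences \(u(\cdot,x)-u(\cdot,x')\). The columns of \(D\) vanish at \(t_0\) and, together with \(1\), span \(S\). So \(\operatorname{rank}D=\dim S-1\) for all baselines. The triangle determinants are the \(2\times2\) minors of these matrices, which gives the first equivalence. If \(r(u)\leq1\), then \(D(t,x)=M(t)f(x)\) for some \(M,f\), and this rearranges to \eqref{eq:factor}. Conversely, \eqref{eq:factor} places \(S\) in the span of \(1\) and \(M\).
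\end{proof}

\begin{theorem}[\citealp{whitmeyer2026}]\label{thm:main}
These four conditions are equivalent:
\begin{enumerate}[nosep]
\item \((T,X,u)\) is universally robustifiable;
\item \(r(u)\leq1\);
\item \(u\) has the form \eqref{eq:factor};
\item all utility triangles have determinant zero.
\end{enumerate}
When \(r(u)\geq2\), failure occurs with two agents, three alternatives, and a full-support product prior on \(T^2\): some BIC mechanism with a deterministic allocation rule is payoff-equivalent to no DIC mechanism, randomized or not. The lotteries \(\lambda_k^+\) and \(\lambda_k^-\) that alternative \(k\) gives the two agents can be taken to satisfy \(\lambda_k^++\lambda_k^-=2\lambda^\circ\), for a single \(\lambda^\circ\in\Delta(X)\).
\end{theorem}

\section{Sufficiency}

There are two steps, both adapted from \citet{gershkov2013}. I first smooth the allocation rule until an agent's types are ranked alike against all opposing reports. I then price each \textit{ex post} increment at its interim unit price.

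\begin{proposition}\label{prop:suff}
A domain satisfying \eqref{eq:factor} is universally robustifiable.
\end{proposition}

\begin{proof}
Let \((q,p)\) be BIC. Let \(f_i,g_i\in\mathbf R^{\mathcal A}\) list the means of \(f\) and \(g\) under the lotteries \(\lambda_i(a)\), and define net payments \(P_i\coloneqq p_i-g_i\cdot q\). Write \(F_i(\tau)\) and \(\bar P_i(\tau)\) for the expectations of \(f_i\cdot q(\tau,t_{-i})\) and \(P_i(\tau,t_{-i})\). Then
\begin{align*}
v_i(\tau;t)&=m(\tau)+M(\tau)\,f_i\cdot q(t)-P_i(t),\\
W(q)&=\sum_i\E\big[m(t_i)+M(t_i)F_i(t_i)\big]+\sum_i g_i\cdot\E[q].
\end{align*}
So it is enough to find a DIC mechanism with the same \(F_i\), \(\bar P_i\), and \(\E[q]\).

\medskip\noindent\textit{Allocations.} The allocation rules with the same \((F_i)_{i\in I}\) and \(\E[q]\) as \(q\) form a nonempty compact set. Let \(q^\star\) minimize \(\E\|q^\star(t)\|^2\) on it. I claim that, for any agent \(i\) and types \(\tau,\tau'\), the gap
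\[
d(s)\coloneqq f_i\cdot\big(q^\star(\tau',s)-q^\star(\tau,s)\big)
\]
cannot take both signs as \(s\) ranges over the others' reports.

Suppose that \(d(s)>0>d(s')\). For \(\sigma\in\{s,s'\}\), put
\[
e_\sigma\coloneqq\frac{q^\star(\tau',\sigma)-q^\star(\tau,\sigma)}{|d(\sigma)|},
\]
add \(\varepsilon e_\sigma/\pi(\tau,\sigma)\) to \(q^\star(\tau,\sigma)\), and subtract \(\varepsilon e_\sigma/\pi(\tau',\sigma)\) from \(q^\star(\tau',\sigma)\). For small \(\varepsilon>0\) the two lotteries move toward each other, so they remain lotteries. Each sum \(\sum_{t_i}\pi(t_i,\sigma)q^\star(t_i,\sigma)\) is unchanged, and hence so are \(\E[q^\star]\) and \(F_j\) for \(j\neq i\). By independence, \(F_i(\tau)\) and \(F_i(\tau')\) change by multiples of \(f_i\cdot(e_s+e_{s'})=1-1=0\). Yet the objective has derivative \(-2\sum_\sigma|d(\sigma)|\,\|e_\sigma\|^2<0\) at \(\varepsilon=0\). This contradiction proves the claim.

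\medskip\noindent\textit{Payments.} Fix \(i\). Number the types \(1,\dots,n\) in increasing order of \(F_i\), with ties in increasing order of \(M\). For \(j\geq2\), let \(d_j(s)\coloneqq f_i\cdot(q^\star(j,s)-q^\star(j-1,s))\). Its mean is \(\bar d_j\coloneqq F_i(j)-F_i(j-1)\geq0\), so the claim and full support give \(d_j(s)\geq0\) for all \(s\). The BIC constraints between \(j-1\) and \(j\) read
\[
M(j-1)\,\bar d_j\leq\bar P_i(j)-\bar P_i(j-1)\leq M(j)\,\bar d_j.
\]
Thus \(M(j-1)\leq M(j)\) (by the tie-breaking rule if \(\bar d_j=0\)), and the middle term equals \(\theta_j\bar d_j\) for some \(\theta_j\in[M(j-1),M(j)]\). Set
\[
P_i^\star(j,s)\coloneqq\bar P_i(1)+\sum_{l=2}^j\theta_l\,d_l(s)
\qquad\text{and}\qquad
p_i^\star\coloneqq P_i^\star+g_i\cdot q^\star.
\]
The mean of \(P_i^\star(j,\cdot)\) is \(\bar P_i(j)\), as required. Up to a term that does not depend on \(j\), type \(\tau\) earns \(\sum_{l=2}^j(M(\tau)-\theta_l)\,d_l(s)\) by reporting \(j\) against \(s\). The summands are nonnegative for \(l\leq\tau\) and nonpositive for \(l>\tau\), so \(j=\tau\) is optimal. Hence \((q^\star,p^\star)\) is DIC.
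\end{proof}

\section{Necessity}

Throughout this section, \(r(u)\geq2\) and \(\lambda^\circ\) is the uniform lottery on \(X\).

\subsection{Two goods}

A good will be a signed measure \(z_k\) on \(X\) of total mass zero. Given two goods \(z_1,z_2\), a reference type \(o\), and a seller's prior \(\pi_2\), define
\[
h_k(t)\coloneqq u(t,z_k)-u(o,z_k),\qquad h\coloneqq(h_1,h_2),
\]
and let
\[
G(t)\coloneqq\sum_{s\in T}\pi_2(s)\max\{0,\ h_1(t)-h_1(s),\ h_2(t)-h_2(s)\}
\]
be the expected gains from trade of a buyer of type \(t\).

\begin{lemma}\label{lem:goods}
There are goods \(z_1,z_2\) with \(\lambda^\circ\pm z_k\in\Delta(X)\), types \(o,b,c\), and a full-support \(\pi_2\) such that
\begin{enumerate}[nosep,label=\textup{(\roman*)}]
\item \(h_1(t)\geq0\) and \(h_2(t)\geq0\) for all \(t\in T\);
\item \(h_2(b)<h_1(b)<h_1(c)\);
\item \(G(t)\geq G(c)\) whenever \(h(t)\neq0\).
\end{enumerate}
\end{lemma}

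\begin{proof}
Lemma~\ref{lem:rank} supplies a utility triangle with nonzero determinant. With \(z_k=\delta_{x_k}-\delta_{x_0}\), the points \((u(t,z_1),u(t,z_2))\), \(t\in T\), are therefore not collinear. Let \(o\) be a type at a vertex of their convex hull. On the two edges leaving that vertex, let \(b\) and \(c\) be types located nearest to it but not at it. Then \(h(b)\) and \(h(c)\) are linearly independent, and every \(h(t)\) is a nonnegative combination of them.

Replacing \(z_1,z_2\) with linear combinations of themselves applies to \(h\) any linear map I wish. So I may take \(h(b)=(2,1)\) and \(h(c)=(3,0)\), which gives (i) and (ii).

If \(\pi_2\) is the point mass at \(c\), then \(G(t)=\max\{0,h_1(t)-3,h_2(t)\}\). This exceeds \(G(c)=0\) unless \(h(t)\) lies on the segment from \(0\) to \(h(c)\), that is, by the choice of \(c\), unless \(h(t)\in\{0,h(c)\}\). These finitely many strict inequalities survive for a full-support \(\pi_2\) near the point mass, and \(h(t)=h(c)\) always implies \(G(t)=G(c)\). This gives (iii). Finally, multiplying both goods by a small positive constant preserves (i)--(iii) and makes \(\lambda^\circ\pm z_k\) lotteries.
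\end{proof}

\subsection{The entry fee}

Put \(z_0\coloneqq0\) and \(h_0\coloneqq0\). Alternative \(k\in\{0,1,2\}\) gives \(\lambda_k^+\coloneqq\lambda^\circ+z_k\) to agent 1, the buyer, and \(\lambda_k^-\coloneqq\lambda^\circ-z_k\) to agent 2, the seller. The buyer's prior \(\pi_1\) is any full-support distribution.

\begin{lemma}\label{lem:fee}
Under \textup{(i)--(iii)}, this environment has a BIC mechanism with a deterministic allocation rule that is payoff-equivalent to no DIC mechanism.
\end{lemma}

\begin{proof}
I omit each agent's term \(u(\cdot,\lambda^\circ)\), which no mechanism affects. Alternative \(k\) is then worth \(u(t,z_k)\) to buyer \(t\) and \(-u(s,z_k)\) to seller \(s\), for a surplus of \(h_k(t)-h_k(s)\).

\medskip\noindent\textit{The mechanism.} After reports \((\hat t,\hat s)\), choose the smallest \(k\) that maximizes \(h_k(\hat t)-h_k(\hat s)\). The seller receives \(u(\hat t,z_k)\). The buyer pays \(u(\hat s,z_k)\), plus the fee \(G(c)\) if \(h(\hat t)\neq0\).

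Fee aside, each agent's payoff is the surplus evaluated at that agent's true type and the other's report, which truth-telling maximizes. So the seller is truthful, and buyer \(t\) expects at most \(G(t)-G(c)\) from a report with \(h(\hat t)\neq0\). A report with \(h(\hat t)=0\) leads to \(k=0\), by (i), and yields \(0\). If \(h(t)\neq0\), the truth yields \(G(t)-G(c)\), which is nonnegative by (iii). If \(h(t)=0\), the truth yields \(0\), while \(G(t)-G(c)=-G(c)\leq0\). The mechanism is therefore BIC. It maximizes surplus at every profile, and buyer types \(o\) and \(c\) both have interim utility \(0\).

\medskip\noindent\textit{No replacement.} Suppose that \((q,p)\) is DIC and payoff-equivalent to it. Write \(v(t,s)\) for the buyer's truthful payoff at \((t,s)\). Since \(t\) can report \(t'\),
\[
v(t,s)\geq v(t',s)+\sum_k q^k(t',s)\big(h_k(t)-h_k(t')\big).
\]
Taking \(t'=o\) and using (i) gives \(v(t,s)\geq v(o,s)\) for all \(t\) and \(s\). Because \(W(q)\) is first-best and the prior has full support, \(q\) maximizes surplus at every profile. At \((b,o)\) it must then choose alternative \(1\) with certainty, since \(h_1(b)>h_2(b)\geq0\). Taking \((t,t',s)=(c,b,o)\) now gives
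\[
v(c,o)\geq v(b,o)+h_1(c)-h_1(b)>v(b,o)\geq v(o,o).
\]
So \(v(c,s)\geq v(o,s)\) for every \(s\), strictly for \(s=o\). Type \(c\) thus has strictly higher interim utility than type \(o\), a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Conditions 2--4 are equivalent by Lemma~\ref{lem:rank}, and they imply condition 1 by Proposition~\ref{prop:suff}. If \(r(u)\geq2\), Lemmas~\ref{lem:goods} and~\ref{lem:fee} refute condition 1 using two agents, three alternatives, a full-support product prior on \(T^2\), a deterministic allocation rule, and lotteries with \(\lambda_k^++\lambda_k^-=2\lambda^\circ\).
\end{proof}

Although the theorem does not require it, a different choice of goods shows that the prior can be prescribed in advance.

\begin{proposition}\label{prop:prior}
If \(r(u)\geq2\), then for \emph{every} full-support product prior on \(T^2\) there is an environment exhibiting the failure described in Theorem~\ref{thm:main}.
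\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fee}, I need only obtain (i)--(iii) for the given \(\pi_2\). Start from the \(h\) of Lemma~\ref{lem:goods}, and let \(N\) be the set of its nonzero values. The polyhedron \(\{\ell\in\mathbf R^2:\ell\cdot y\geq1\text{ for all }y\in N\}\) is nonempty by (i), and it contains no line because \(N\) spans \(\mathbf R^2\). So it has a vertex \(\ell\), and at least two points of \(N\) satisfy \(\ell\cdot y=1\). Pick \(\ell'\) not parallel to \(\ell\) and so close to \(\ell/2\) that \(0<\ell'\cdot y<\ell\cdot y\) on \(N\). Choose \(b\) anew so that \(h(b)\) is the unique maximizer of \(\ell'\cdot y\) among those points, and let \(h(b')\) be another of them.

Change the goods so that \(h\) becomes \(((\ell-\varepsilon\ell')\cdot h,\ \ell'\cdot h)\). At \(\varepsilon=0\), we have \(h_1(b)=h_1(b')\) and \(h_2(b)>h_2(b')\). Each summand of \(G(b)\) is then at least the corresponding summand of \(G(b')\), and strictly larger at \(s=b'\), so \(G(b)>G(b')\). For small \(\varepsilon>0\) this inequality persists, every nonzero value of \(h\) has \(h_1>h_2>0\), and \(h(b)\) alone among these values has the least first coordinate. Let \(c\) minimize \(G\) subject to \(h(c)\neq0\). Then \(h(c)\neq h(b)\), so (i)--(iii) hold. Scale the goods down as before.
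\end{proof}

\section{Relation to the literature}

Theorem~\ref{thm:main} and Lemma~\ref{lem:rank} are due to \citet{whitmeyer2026}, as is the device of perturbing one lottery in opposite directions for the two agents. His three-type example also has an efficient allocation rule, though his proof does not use this. It combines eight incentive constraints of the two agents to bound the DIC surplus, and then treats the other types by passing to a limit of mechanisms. Here efficiency fixes the allocation at the one profile that matters, only the buyer's constraints enter the contradiction, and all types are present from the start. Proposition~\ref{prop:prior} goes beyond his statement, which provides one prior.

I claim no new idea for sufficiency. BIC--DIC equivalence was proved for single-object auctions by \citet{manelli2010}, for linear social choice by \citet{gershkov2013}, and for a class of nonlinear utilities by \citet{kushnir2019}. The quadratic minimization in Proposition~\ref{prop:suff} is the method of Gershkov et al., who build on \citet{gutmann1991}, and the payment formula is also theirs. My changes are to minimize the norm of the lotteries themselves and to break ties so that types with equal \(M\) need not be merged.

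The ingredients of Lemma~\ref{lem:fee} have precedents too. Apart from the fee, the mechanism is that of \citet{vickrey1961}, \citet{clarke1971}, and \citet{groves1973}. Entry fees on top of VCG prices are familiar from multi-item auctions \citep{yao2015,cai2016}, a setting in which \citet{yao2017} exhibits a revenue gap between BIC and DIC. Closest in spirit is \citet{yin2026}, who establishes such a gap for uniformly distributed values. His argument also pairs a type who sometimes wins only the first good with a zero-rent type who values that good more. Lemmas~\ref{lem:goods} and~\ref{lem:fee} show that an entry fee produces such a pair in every finite domain of incentive rank at least two.

\begin{thebibliography}{99}

\bibitem[Cai et al.(2016)]{cai2016}
Cai, Y., N. R. Devanur, and S. M. Weinberg (2016). A duality based unified approach to Bayesian mechanism design. \textit{Proceedings of the 48th ACM Symposium on Theory of Computing}.

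\bibitem[Clarke(1971)]{clarke1971}
Clarke, E. H. (1971). Multipart pricing of public goods. \textit{Public Choice} 11, 17--33.

\bibitem[Gershkov et al.(2013)]{gershkov2013}
Gershkov, A., J. K. Goeree, A. Kushnir, B. Moldovanu, and X. Shi (2013). On the equivalence of Bayesian and dominant strategy implementation. \textit{Econometrica} 81, 197--220.

\bibitem[Groves(1973)]{groves1973}
Groves, T. (1973). Incentives in teams. \textit{Econometrica} 41, 617--631.

\bibitem[Gutmann et al.(1991)]{gutmann1991}
Gutmann, S., J. H. B. Kemperman, J. A. Reeds, and L. A. Shepp (1991). Existence of probability measures with given marginals. \textit{Annals of Probability} 19, 1781--1797.

\bibitem[Kushnir and Liu(2019)]{kushnir2019}
Kushnir, A., and S. Liu (2019). On the equivalence of Bayesian and dominant strategy implementation for environments with nonlinear utilities. \textit{Economic Theory} 67, 617--644.

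\bibitem[Manelli and Vincent(2010)]{manelli2010}
Manelli, A. M., and D. R. Vincent (2010). Bayesian and dominant-strategy implementation in the independent private-values model. \textit{Econometrica} 78, 1905--1938.

\bibitem[Vickrey(1961)]{vickrey1961}
Vickrey, W. (1961). Counterspeculation, auctions, and competitive sealed tenders. \textit{Journal of Finance} 16, 8--37.

\bibitem[Whitmeyer(2026)]{whitmeyer2026}
Whitmeyer, M. (2026). Wherefore BIC = DIC? arXiv:2609.26223.

\bibitem[Yao(2015)]{yao2015}
Yao, A. C.-C. (2015). An \(n\)-to-1 bidder reduction for multi-item auctions and its applications. \textit{Proceedings of the 26th ACM--SIAM Symposium on Discrete Algorithms}. arXiv:1406.3278.

\bibitem[Yao(2017)]{yao2017}
Yao, A. C.-C. (2017). Dominant-strategy versus Bayesian multi-item auctions: Maximum revenue determination and comparison. \textit{Proceedings of the 18th ACM Conference on Economics and Computation}.

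\bibitem[Yin(2026)]{yin2026}
Yin, Z. (2026). Optimal multi-item auctions and the cost of dominant strategies. arXiv:2612.20462.

\end{thebibliography}

\end{document}
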